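\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=35truemm,bottom=30truemm,right=30truemm,left=30truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\stau}{\mathop{\mathrm{s\tau}\text{-}\mathsf{tilt}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\module}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
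\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\fators}{\mathsf{fa}\text{-}\mathsf{tors}}
\DeclareMathOperator{\tilt}{\mathsf{tilt}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Sign decomposition for arbitrary algebras]{Sign decomposition of torsion classes for arbitrary finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki proved that the torsion classes of a given sign over an algebra with radical square zero correspond to the faithful torsion classes of a hereditary algebra. We remove the assumption on the radical. For every algebra $A$ with $n$ simple modules and every sign $\epsilon$, we construct an explicit algebra $A^!_\epsilon$ with $n$ simple modules and finitistic dimension at most one. Its faithful torsion classes and tilting modules correspond to the torsion classes and support $\tau$-tilting modules of $A$ of sign $\epsilon$, and it is Aoki's algebra if $A$ has radical square zero. More generally, every interval of torsion classes with functorially finite ends has such a description, with at most one additional simple module. We also show that a hereditary algebra, or even one of finite global dimension, cannot be used in general.
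\end{abstract}

\maketitle

\section{Introduction}
Torsion classes over a finite dimensional algebra are the central objects of $\tau$-tilting theory \cite{AIR, DIJ}. The functorially finite ones are parametrized by support $\tau$-tilting modules, and the classical tilting modules account for those which are also faithful. One may ask how much of the lattice of all torsion classes is visible to classical tilting theory when the algebra is allowed to change.

Let $A$ be a basic algebra with radical $J$ and simple modules $S(1),\ldots,S(n)$. Aoki \cite{Ao} divided the lattice $\tors A$ of torsion classes into the intervals
\[
\tors_\epsilon A:=\{\cT\in\tors A\mid S(i)\in\cT\Leftrightarrow\epsilon(i)=1\},\qquad \epsilon\in\{\pm1\}^n,
\]
and divided the set of support $\tau$-tilting modules into corresponding subsets $\stau_\epsilon A$. Assuming $J^2=0$, he identified $\tors_\epsilon A$ and $\stau_\epsilon A$ with the set $\fators A^!_\epsilon$ of faithful torsion classes and the set $\tilt A^!_\epsilon$ of basic tilting modules of a hereditary algebra $A^!_\epsilon$ \cite[Theorem 1.1]{Ao}. For general $A$, Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM1} (see also \cite[Section 2.3]{AW}) proved that $\stau_\epsilon A\cong\stau_\epsilon A_\epsilon$ for a triangular matrix algebra $A_\epsilon$. Their reduction concerns functorially finite torsion classes, and it does not lead to tilting modules.

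Our first aim is to prove Aoki's correspondence with no hypothesis on $A$. Let $e^\pm$ be the sum of the primitive idempotents of sign $\pm1$.

\begin{theorem}[Theorem \ref{sign}]\label{A}
Let $A$ be any finite dimensional basic algebra with $n$ simple modules, and let $\epsilon\in\{\pm1\}^n$. There is an explicit algebra $A^!_\epsilon$, with $n$ simple modules and finitistic dimension at most one, and an isomorphism of lattices
\[
\tors_\epsilon A\cong\fators A^!_\epsilon .
\]
It induces a bijection $\stau_\epsilon A\cong\tilt A^!_\epsilon$ which is linear on $g$-vectors. The algebra $A^!_\epsilon$ is hereditary if and only if $e^+J^2e^-=0$, and then it is Aoki's algebra for $A/J^2$.
\end{theorem}

Our second aim is to determine how far this phenomenon extends beyond the sign decomposition. We call an isomorphism between intervals of torsion classes an \emph{equivalence} if it preserves and reflects functorial finiteness. It is \emph{linear} if it acts on $g$-vectors by an isomorphism of Grothendieck groups (Definition \ref{equiv}).

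\begin{theorem}[Theorem \ref{general}]\label{B}
Let $\cU\subseteq\cT$ be functorially finite torsion classes of $A$.
\begin{enumerate}
\item The interval $[\cU,\cT]$ is equivalent to $\fators C$ for an algebra $C$ with at most $n+1$ simple modules and finitistic dimension at most one.
\item One can obtain a linear equivalence, and so $n$ simple modules, if and only if $\Hom_A(P,\cU)\neq0$ for every indecomposable projective module $P\in\cT$.
\end{enumerate}
\end{theorem}

In particular, every poset of support $\tau$-tilting modules is a poset of classical tilting modules. For the whole lattice $\tors A$, the bound $n+1$ is optimal for every $A$ (Corollary \ref{whole}). With $2n$ simple modules, one can describe $\tors A$ by a \emph{$1$-Iwanaga--Gorenstein} algebra, that is, one of self-injective dimension at most one on both sides (Theorem \ref{Gor}). This complements a theorem of Iyama and Zhang \cite[Theorem 4.5]{IZ}, who start from an algebra $C$ with a faithful projective-injective module and identify $\tilt C$ with the support $\tau$-tilting modules of a factor algebra.

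One would like to keep the word ``hereditary'' in Theorem \ref{A}. This is impossible, as are two natural weakenings.

\begin{theorem}[Theorem \ref{sharp}]\label{C}
Over an algebraically closed field, each of the following holds for some $A$ and $\epsilon$.
\begin{enumerate}
\item $J^3=0$, and $\tors_\epsilon A\not\cong\fators C$ for every hereditary algebra $C$.
\item $\tors_\epsilon A\not\cong\fators C$ for every algebra $C$ of finite global dimension.
\item $\tors_\epsilon A$ is not linearly equivalent to $\fators C$ for any $1$-Iwanaga--Gorenstein algebra $C$.
\end{enumerate}
\end{theorem}

We do not know whether every $\tors_\epsilon A$ can be described by a $1$-Iwanaga--Gorenstein algebra when additional simple modules are allowed.

Section \ref{prelim} recalls the facts we need on two-term complexes. In Section \ref{intervals} we show that an interval of torsion classes is determined by the vanishing of extensions between certain two-term complexes. Sections \ref{signsec} and \ref{gensec} use this to prove Theorems \ref{A} and \ref{B}. Section \ref{last} treats the whole lattice and proves Theorem \ref{C}.

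Algebras are basic and finite dimensional over a field $k$, and $D:=\Hom_k(-,k)$. Modules are finitely generated right modules unless stated otherwise, and the finitistic dimension refers to these modules. Tilting modules have projective dimension at most one.

\section{Preliminaries}\label{prelim}
Fix an algebra $A$ with a complete set $e_1,\ldots,e_n$ of primitive orthogonal idempotents, and put $P(i):=e_iA$.

\subsection{Torsion classes}
A \emph{torsion class} is a subcategory of $\module A$ closed under factor modules and extensions. We write $^\perp(-)$ and $(-)^\perp$ for $\Hom$-orthogonal subcategories, so that $\cT={}^\perp(\cT^\perp)$ for every torsion class $\cT$. We write $\Fac L$ for the category of factor modules of finite direct sums of copies of $L$. A torsion class is \emph{functorially finite} if it has the form $\Fac L$, and \emph{faithful} if it contains $DA$. It is \emph{sincere} if each simple module is a composition factor of one of its modules. The faithful torsion classes form an interval $\fators A$ in $\tors A$ with maximum $\module A$.

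\subsection{Two-term silting complexes}
A complex in $\Kb(\proj A)$ is \emph{two-term} if it is isomorphic to some $X=(X^{-1}\xrightarrow{d_X}X^0)$. Such complexes are closed under extensions. The \emph{$g$-vector} $g^X$ is the class of $X$ in $K_0(\proj A)=\mathbb{Z}^n$. A complex is \emph{minimal} if its differentials lie in the radical. For two-term complexes $X$ and $Y$, put $E(X,Y):=\Hom(X,Y[1])$. Then
\begin{equation}\label{E}
E(X,Y)=\frac{\Hom_A(X^{-1},Y^0)}{d_Y\Hom_A(X^{-1},Y^{-1})+\Hom_A(X^0,Y^0)d_X}\cong\coker\Hom_A(d_X,H^0Y).
\end{equation}
We also put
\[
\cD(X):=\{L\in\module A\mid\Hom_A(d_X,L)\text{ is surjective}\}=\{L\in\module A\mid\Hom(X,L[1])=0\}.
\]

\begin{lemma}\label{D}
\begin{enumerate}
\item $\cD(X)$ is a torsion class, and $E(X,Y)=0$ if and only if $H^0Y\in\cD(X)$.
\item $\cD(X)$ is faithful if and only if $d_X$ is injective.
\item For every module $N$ there is a two-term complex $X$ with $\cD(X)={}^\perp N$.
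\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the Nakayama functor. Since $D\coker\Hom_A(d_X,L)\cong\Hom_A(L,\Ker\nu d_X)$, we have $\cD(X)={}^\perp(\Ker\nu d_X)$. Together with \eqref{E}, this gives (1). Choosing $\nu d_X$ to be an injective copresentation of $N$ gives (3). Finally $\Hom_A(d_X,DA)=Dd_X$, which gives (2).
\end{proof}

A complex $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$. It is \emph{silting} if it also generates $\Kb(\proj A)$ as a thick subcategory.

\begin{proposition}[\cite{AIR, AI, DIJ}]\label{known}
\begin{enumerate}
\item The map $T\mapsto\cD(T)=\Fac H^0T$ is a bijection from basic two-term silting complexes, up to isomorphism, to functorially finite torsion classes. The modules $H^0T$ are the basic support $\tau$-tilting modules, and $H^0T$ is tilting if and only if $\cD(T)$ is faithful.
\item A two-term presilting complex is silting if and only if it has $n$ non-isomorphic indecomposable summands. Their $g$-vectors then form a basis of $K_0(\proj A)$.
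\item If $T$ is silting and $T\oplus X$ is presilting, then $X\in\add T$.
\end{enumerate}
\end{proposition}

We refer to $T$ in (1) as \emph{the silting complex of} $\cD(T)$. The following consequence is standard.

\begin{lemma}\label{cone}
Let $T$ and $X$ be two-term, with $T$ silting and $E(T,X)=0$. Then there is a triangle $T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in\add T$.
\end{lemma}

\begin{proof}
Complete a right $\add T$-approximation $T_0\to X$ to a triangle. The long exact sequences give $\Hom(T,T_1[i])=0=\Hom(T_1,T[i])$ for $i>0$, and then $\Hom(T_1,T_1[i])=0$ for $i>0$. Now apply Proposition \ref{known}(3).
\end{proof}

\section{Intervals of torsion classes}\label{intervals}
This section provides the criterion by which all our isomorphisms are obtained.

\begin{definition}\label{equiv}
Let $\II$ and $\II'$ be intervals in $\tors A$ and $\tors A'$. An \emph{equivalence} is an isomorphism of posets $\II\to\II'$ which restricts to a bijection between the functorially finite members. It is \emph{linear} if there is an isomorphism $\lambda\colon K_0(\proj A)\to K_0(\proj A')$ with the following property: for each functorially finite $\cV\in\II$, it maps the $g$-vectors of the indecomposable summands of the silting complex of $\cV$ to those for the image of $\cV$.
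\end{definition}

Call $\II=[\cU,\cT]$ \emph{functorially finite} if $\cU$ and $\cT$ are. Let $U$ and $T$ be their silting complexes, and consider the extension-closed category of two-term complexes
\[
\K(\II):=\{X\mid H^0X\in\cT,\ \cU\subseteq\cD(X)\}=\{X\mid E(T,X)=0=E(X,U)\}.
\]
It contains the silting complex of each functorially finite member of $\II$.

\begin{proposition}\label{transfer}
Let $\II$ and $\II'$ be functorially finite intervals. Let $(X_\xi)_{\xi\in\Xi}$ and $(X'_\xi)_{\xi\in\Xi}$ be families in $\K(\II)$ and $\K(\II')$, each meeting every isomorphism class. Assume that
\[
E(X_\xi,X_\eta)=0\iff E(X'_\xi,X'_\eta)=0\qquad(\xi,\eta\in\Xi).
\]
Then $\II$ and $\II'$ are equivalent. If an isomorphism $\lambda$ of Grothendieck groups sends $g^{X_\xi}$ to $g^{X'_\xi}$ for all $\xi$, then the equivalence is linear.
\end{proposition}

This is a relative form of the correspondence between torsion classes and cotorsion pairs of two-term complexes, due to Pauksztello and Zvonareva \cite{PZ} and to Garc\'ia (see \cite{Gu}). For the proof we use Bongartz's construction inside $\II$.

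\begin{lemma}\label{Bongartz}
If $X\in\K(\II)$ is presilting, then there is a silting complex $X\oplus X'\in\K(\II)$ with $\cD(X\oplus X')=\cT\cap\cD(X)$.
\end{lemma}

\begin{proof}
Take a triangle $T\to X'\to X_0\to T[1]$ whose last map is a right $\add X$-approximation. Then $X'\in\K(\II)$ and $E(X,X')=0$. For $L\in\cD(X)$ we have $\Hom(X',L[1])\cong\Hom(T,L[1])$, so $\cD(X\oplus X')=\cT\cap\cD(X)$. This class contains $H^0X$ and $H^0X'$. Hence $X\oplus X'$ is presilting, and it is silting because it generates $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
For $\Theta\subseteq\Xi$ and $\cV\in\II$, put
\[
\Theta^\circ:=\{\eta\mid E(X_\xi,X_\eta)=0\text{ for all }\xi\in\Theta\},\qquad c(\cV):=\{\eta\mid H^0X_\eta\in\cV\}.
\]
We claim that $c$ is an isomorphism from $\II$ onto the poset of all subsets of the form $\Theta^\circ$.

Let $L\in\cV$, and let $Y_0$ be a projective presentation of $L$. Take a triangle $U_0\to Y\to Y_0\to U_0[1]$ whose last map is a left $\add U[1]$-approximation. Then $E(Y,U)=0$, and $H^0U_0\to H^0Y\to L\to0$ is exact. So $H^0Y\in\cV$ and $Y\in\K(\II)$. Thus $\cV$ consists of the factor modules of the $H^0X_\eta$ with $\eta\in c(\cV)$, and $c$ is an order embedding.

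By Lemma \ref{D}(1), $\Theta^\circ$ is the image under $c$ of $\cT\cap\bigcap_{\xi\in\Theta}\cD(X_\xi)\in\II$. To see that every $\cV\in\II$ has this form, let $N\in\cV^\perp$ and choose $X_0$ with $\cD(X_0)={}^\perp N$. Take a triangle $X_0\to X\to T_0\to X_0[1]$ whose last map is a right $\add T$-approximation. Then $E(T,X)=0$, and $\Hom(X,L[1])\cong\Hom(X_0,L[1])$ for $L\in\cT$. Hence $\cT\cap\cD(X)=\cT\cap{}^\perp N\supseteq\cU$, and $X\in\K(\II)$. As $\cV$ is the intersection of the classes $\cT\cap{}^\perp N$, the claim follows.

The sets $\Theta^\circ$ are the same for both families, so $\II\cong\II'$. By Lemma \ref{Bongartz} and Proposition \ref{known}(1), $\cV$ is functorially finite if and only if $c(\cV)=\{\xi\}^\circ$ for some $\xi$ with $\xi\in\{\xi\}^\circ$. Therefore the isomorphism is an equivalence.

Finally, let $V$ be the silting complex of $\cV$, and $V'$ that of its image. By Proposition \ref{known}(3), $X_\xi\in\add V$ if and only if $\xi\in c(\cV)\subseteq\{\xi\}^\circ$, and the same condition characterizes $X'_\xi\in\add V'$. So $\lambda$ maps the monoid of $g$-vectors of $\add V$ onto that of $\add V'$. These are free commutative monoids on the $g$-vectors of the indecomposable summands, and hence $\lambda$ matches their bases.
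\end{proof}

\section{Sign decomposition for arbitrary algebras}\label{signsec}
Fix $\epsilon\in\{\pm1\}^n$, and put $e^\pm:=\sum_{\epsilon(i)=\pm1}e_i$ and $M:=e^+Ae^-$.

\subsection{The algebra $A^!_\epsilon$}
Let $\Gamma$ be an algebra with $\Gamma/\rad\Gamma=\prod_iF_i$, where the $F_i$ are division rings. Call a vertex $i$ \emph{bad} if $(\rad\Gamma)x\neq0$ for all nonzero $x\in e_i\Gamma$. We form the trivial extension
\[
\widehat\Gamma:=\Gamma\ltimes\prod_{i\text{ bad}}F_i .
\]
For a bound quiver algebra, this adds at each bad vertex a loop whose products with all arrows vanish. If $\Gamma$ is semisimple, then $\widehat\Gamma=\Gamma$. Now define
\[
R_0^+:=\frac{e^+Ae^+}{\{x\in e^+Je^+\mid xM=0\}},\qquad
R_0^-:=\frac{e^-Ae^-}{\{x\in e^-Je^-\mid Mx=0\}},\qquad
\Lambda:=\begin{pmatrix}R^+&M\\0&R^-\end{pmatrix},
\]
where $R^\pm:=\widehat{R_0^\pm}$ acts on $M$ through $R_0^\pm$. Without the added loops, $\Lambda$ is the algebra $A_\epsilon$ of \cite{AHIKM1}.

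Let $\pi\colon Q\to M$ be a projective cover of the left $R^+$-module $M$. Put $\Omega:=\Ker\pi$ and $Q^*:=\Hom_{R^+}(Q,R^+)$. Writing endomorphisms of $Q$ on the right, let
\[
R':=\{(r,\alpha)\in R^-\times\End_{R^+}(Q)\mid\pi(q\alpha)=\pi(q)r\text{ for all }q\in Q\},\qquad
A^!_\epsilon:=\begin{pmatrix}R'&Q^*\\ \Omega&R^+\end{pmatrix}.
\]
Here $R'$ acts on $\Omega$ and $Q^*$ through $\alpha$. The products of $\omega\in\Omega$ and $\phi\in Q^*$ are $\omega\phi:=\phi(\omega)$ and $\phi\omega:=(0,\ q\mapsto\phi(q)\omega)$.

\begin{theorem}\label{sign}
The algebra $A^!_\epsilon$ has $n$ simple modules and finitistic dimension at most one, and $\tors_\epsilon A$ is linearly equivalent to $\fators A^!_\epsilon$. In particular, $\stau_\epsilon A\cong\tilt A^!_\epsilon$. Moreover, $A^!_\epsilon$ is hereditary if and only if $e^+J^2e^-=0$, and in that case
\begin{equation}\label{Aoki}
A^!_\epsilon\cong\begin{pmatrix}e^-(A/J)e^-&DM\\0&e^+(A/J)e^+\end{pmatrix}.
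\end{equation}
\end{theorem}

The added loops serve to make the finitistic dimension of $R^\pm$ zero, by the following argument of Bass \cite{Ba}.

\begin{lemma}\label{Bass}
A nonzero minimal bounded complex of projective $\widehat\Gamma$-modules has nonzero cohomology in the lowest and in the highest degree in which it is nonzero. In particular, $\widehat\Gamma$ has finite global dimension only if $\Gamma$ is semisimple.
\end{lemma}

\begin{proof}
For the highest degree, use Nakayama's lemma. For each $i$ there is a nonzero $x\in e_i\widehat\Gamma$ with $(\rad\widehat\Gamma)x=0$: take $x\in F_i$ if $i$ is bad, and otherwise take $x\in e_i\Gamma$ with $(\rad\Gamma)x=0$. A radical map $f$ from $e_i\widehat\Gamma$ to a projective module satisfies $f(x)=f(e_i)x=0$. So the lowest differential is not injective.
\end{proof}

\subsection{Two-term complexes of sign $\epsilon$}
Put $P^\pm:=e^\pm A$. Let $\K^2_\epsilon(A)$ be the category of complexes isomorphic to some $(X^{-1}\to X^0)$ with $X^{-1}\in\add P^-$ and $X^0\in\add P^+$. Let $T^-$ be the two-term complex given by a minimal left $\add P^+$-approximation $P^-\to\widetilde P$.

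\begin{lemma}\label{orthant}
The interval $\tors_\epsilon A$ is functorially finite, and $\K(\tors_\epsilon A)=\K^2_\epsilon(A)$. The silting complex of its maximum is $T^-\oplus P^+$.
\end{lemma}

\begin{proof}
The minimum is $\Fac(A/Ae^-A)$ and the maximum is $\Fac P^+$. Let $X$ be minimal. Then $H^0X\in\Fac P^+$ if and only if $X^0\in\add P^+$. Also, $S(i)\in\cD(X)$ if and only if $P(i)$ is not a summand of $X^{-1}$. This determines $\K(\tors_\epsilon A)$.

For $T=T^-\oplus P^+$, the approximation property gives $H^0T\in\Fac P^+\subseteq\cD(T)$. Thus $T$ is presilting. It generates $A$, so it is silting, and $\cD(T)=\Fac H^0T=\Fac P^+$. By minimality, each indecomposable summand of $T^-$ is nonzero in degree $-1$. So $T$ has at most $n$ summands and is basic.
\end{proof}

The next statement extends the reduction in \cite{AHIKM1} to all torsion classes.

\begin{lemma}\label{triangular}
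The intervals $\tors_\epsilon A$ and $\tors_\epsilon\Lambda$ are linearly equivalent.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of matrices $(m_{st})$, given with labels $i_s,j_t$ such that $\epsilon(i_s)=1$, $\epsilon(j_t)=-1$ and $m_{st}\in e_{i_s}Me_{j_t}$. Such a matrix defines objects of $\K^2_\epsilon(A)$ and of $\K^2_\epsilon(\Lambda)$ with the same $g$-vector, and all objects arise in this way. By \eqref{E}, the spaces $E$ depend only on $M$ and on the operators induced on $M$ by the two diagonal corner algebras. These agree for $A$ and $\Lambda$, so Proposition \ref{transfer} applies.
\end{proof}

From now on, $P^\pm$ and $T:=T^-\oplus P^+$ are taken over $\Lambda$. The following generalizes the equivalence in \cite[Section 3.4]{Ao}. Related uses of projective generators of bimodule categories appear in \cite{BH} and, for two simple modules, in \cite{AHIKM2}.

\begin{proposition}\label{Phi}
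There is a triangle equivalence $\Phi\colon\Kb(\proj\Lambda)\to\Kb(\proj A^!_\epsilon)$ sending $T$ to $A^!_\epsilon$. It identifies $\K^2_\epsilon(\Lambda)$ with the category of $A^!_\epsilon$-modules of finite projective dimension. All these modules have projective dimension at most one.
\end{proposition}

\begin{proof}
We have $\Hom_\Lambda(P^+,P^-)=e^-\Lambda e^+=0$. So for $X,Y\in\K^2_\epsilon(\Lambda)$ there are no nonzero homotopies between chain maps $X\to Y$, and $\Hom(X,Y[i])=0$ for $i\neq0,1$. In particular, $T$ is a tilting complex.

Minimality of the approximation says that the map $\Hom(\widetilde P,P^+)\to\Hom(P^-,P^+)=M$ is a projective cover of left $R^+$-modules. We identify it with $\pi$. Computing chain maps gives $\Hom(P^+,T^-)=Q^*$, $\Hom(T^-,P^+)=\Omega$ and $\End(T^-)=R'$, with the products stated above. Thus $\End(T)\cong A^!_\epsilon$. Rickard's theorem \cite{Ri} provides $\Phi$, and $H^i(\Phi X)\cong\Hom(T,X[i])$.

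If $X\in\K^2_\epsilon(\Lambda)$, then $\Hom(T,X[i])=0$ for $i\neq0$. Conversely, let $X$ be a minimal complex with this vanishing property. Write $X^i=X^i_+\oplus X^i_-$ with $X^i_\pm\in\add P^\pm$. The $X^i_+$ form a subcomplex $X_+$ with quotient $X_-$, and we get a triangle
\[
X_+\to X\to X_-\xrightarrow{\delta}X_+[1].
\]
The complex $Xe^+=X_+e^+$ is a minimal complex of projective $R^+$-modules, with cohomology groups $\Hom(P^+,X[i])$. By Lemma \ref{Bass}, $X_+$ is concentrated in degree $0$. Hence the only possibly nonzero component of $\delta$ is $X_-^{-1}\to X^0_+$.

A chain map $T^-\to X_-[i]$ has just one possibly nonzero component, namely $P^-\to X_-^{i-1}$. So its composite with $\delta[i]$ vanishes if $i\neq0$. For such $i$ we obtain a surjection
\[
0=\Hom(T^-,X[i])\to\Hom(T^-,X_-[i])\cong H^{i-1}(X_-).
\]
As $X_-$ is a minimal complex of projective $R^-$-modules, Lemma \ref{Bass} shows that it is concentrated in degree $-1$. Thus $X\in\K^2_\epsilon(\Lambda)$.

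Finally, a module $L=\Phi X$ of finite projective dimension satisfies $\Ext^i(L,A^!_\epsilon)\cong\Hom(X,T[i])=0$ for $i\geq2$. So its projective dimension is at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Put $C:=A^!_\epsilon$. The number of simple modules and the finitistic dimension are given by Proposition \ref{Phi}. That proposition also shows that $\Phi(\K^2_\epsilon(\Lambda))$ consists of the two-term complexes with injective differential.

Let $U$ be the silting complex of the minimum of $\tors_\epsilon\Lambda$. Then $W:=\Phi U$ is a two-term silting complex, and $\cW:=\cD(W)$ is faithful by Lemma \ref{D}(2). Put $\II':=[\cW,\module C]$. If $Y\in\K(\II')$, then $\cD(Y)$ is faithful, so $d_Y$ is injective. Conversely, if $d_Y$ is injective, then $Y\cong\Phi X$ with $X\in\K^2_\epsilon(\Lambda)$, and $E(Y,W)\cong E(X,U)=0$. Therefore $\K(\II')=\Phi(\K^2_\epsilon(\Lambda))$. By Proposition \ref{transfer} and Lemma \ref{triangular}, $\tors_\epsilon A$ is linearly equivalent to $\II'$.

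We check that $\II'=\fators C$. Let $\cV$ be faithful and let $N\in\cV^\perp$. Choose $Y$ with $\cD(Y)={}^\perp N$. Since $\cD(Y)$ is faithful, $d_Y$ is injective, and so $\cW\subseteq\cD(Y)={}^\perp N$. As $N$ was arbitrary, $\cW\subseteq\cV$. The bijection with $\tilt C$ now follows from Proposition \ref{known}(1).

Since $e^+J^2e^-=(e^+Je^+)M+M(e^-Je^-)$, this space vanishes if and only if $R_0^+$ and $R_0^-$ are semisimple. In that case $R^\pm=e^\pm(A/J)e^\pm$, $Q=M$, $\Omega=0$ and $R'=R^-$. Also $Q^*\cong DM$, because semisimple algebras are symmetric. This gives \eqref{Aoki}, which is hereditary. Conversely, if $C$ is hereditary, then the derived equivalent algebra $\Lambda$ has finite global dimension. So do its diagonal entries $R^\pm$, and $R_0^\pm$ are semisimple by Lemma \ref{Bass}.
\end{proof}

\begin{example}\label{A3}
Let $A=k(1\xrightarrow{a}2\to3)$ and $\epsilon=(1,1,-1)$. A member of $\tors_\epsilon A$ is determined by which of $P(1),P(2)$ it contains, and it contains $P(1)$ if it contains $P(2)$. So $\tors_\epsilon A$ is a chain of three elements.

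Here $R_0^+=k(1\to2)$, and the vertex $2$ is bad. The algebra $A^!_\epsilon$ has arrows $a\colon1\to2$, $b\colon2\to3$ and $c\colon3\to2$, with relations $ab=0=bcb$. Its basic tilting modules are
\[
P(1)\oplus P(2)\oplus P(3),\qquad P(1)\oplus N\oplus P(3),\qquad S(3)\oplus N\oplus P(3),
\]
where $N$ is the cokernel of the map $P(2)\to P(1)\oplus P(3)$ given by $a$ and $c$.
\end{example}

\section{Arbitrary functorially finite intervals}\label{gensec}
Let $\II=[\cU,\cT]$ be a functorially finite interval in $\tors A$, with silting complexes $U$ and $T$. We call $\II$ \emph{pointed} if $\Hom_A(P,\cU)\neq0$ for every indecomposable projective module $P\in\cT$. For instance, $\tors_\epsilon A$ is pointed, while $\tors A$ is not.

\begin{theorem}\label{general}
\begin{enumerate}
\item $\II$ is equivalent to $\fators C$ for an algebra $C$ with at most $n+1$ simple modules and finitistic dimension at most one.
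\item If $\II$ is pointed, then $C$ can be chosen so that the equivalence is linear. If $\II$ is not pointed, then it is not linearly equivalent to $\fators C$ for any algebra $C$.
\end{enumerate}
\end{theorem}

We first move the maximum of the interval to the whole module category. We then enlarge the algebra, so that the minimum becomes sincere, then faithful, and finally the smallest faithful torsion class.

\subsection{Changing the algebra}
For silting complexes, the first step is due to Iyama, J{\o}rgensen and Yang \cite{IJY}.

\begin{lemma}\label{top}
Let $B:=\End(T)$. Then $\II$ is linearly equivalent to $[\cW,\module B]$ for a functorially finite torsion class $\cW$. If $\II$ is pointed, then $\cW$ is sincere.
\end{lemma}

\begin{proof}
The functor $F:=\Hom(T,-)$ restricts to an equivalence $\add T\to\proj B$, which induces an isomorphism $\lambda$ of Grothendieck groups. For a morphism $f$ in $\add T$, let $X_f$ be its cone, and let $Y_f$ be the two-term complex over $B$ with differential $Ff$. Then $\lambda$ sends the class of $X_f$ to $g^{Y_f}$. We have $H^0Y_f=FX_f$ and $\Hom(T,X_f[i])=0$ for $i>0$. Consequently
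\begin{equation}\label{XY}
\Hom(X_f,X_{f'}[1])\cong\coker\Hom(f,X_{f'})\cong\coker\Hom_B(Ff,FX_{f'})\cong E(Y_f,Y_{f'}).
\end{equation}
By Lemma \ref{cone}, every object of $\K(\II)$ is some $X_f$. Write $U=X_u$, where $u$ is a direct sum of morphisms whose cones are the indecomposable summands of $U$. Then $W:=Y_u$ is presilting. The $g$-vectors of its summands span $K_0(\proj B)$, so it is silting. Put $\cW:=\cD(W)$ and $\Xi:=\{f\mid E(Y_f,W)=0\}$.

The $Y_f$ with $f\in\Xi$ exhaust $\K([\cW,\module B])$. To apply Proposition \ref{transfer}, it remains by \eqref{XY} to show that $X_f$ is two-term for $f\in\Xi$. We have $\Hom(X_f,U[i])=0$ for all $i>0$. Lemma \ref{cone}, applied to $U$ and $A[1]$, gives a triangle $A\to U_1\to U_0\to A[1]$ with $U_0,U_1\in\add U$. Hence $\Hom(X_f,A[i])=0$ for $i\geq2$. Since also $H^iX_f=0$ for $i>0$, the minimal form of $X_f$ lies in degrees $-1$ and $0$.

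Suppose that $\cW$ is not sincere. Then $\Hom_B(FT',\cW)=0$ for an indecomposable summand $T'$ of $T$. The morphism $T'\to0$ belongs to $\Xi$, so $T'[1]\in\K(\II)$. As $T'$ and $T'[1]$ are both two-term, $T'$ is a projective module. It lies in $\cT$, and $\cU\subseteq\cD(T'[1])=T'^\perp$. So $\II$ is not pointed.
\end{proof}

The remaining steps rest on the next lemma. Case (a) adapts an argument from \cite[Section 4.1]{Ao}, and case (b) is a form of Jasso's reduction \cite{Ja}. For a factor algebra $B=C/K$ we write $\overline X:=X\otimes_CB$.

\begin{lemma}\label{lift}
Let $B=C/K$, and let $\cW\in\tors B$ be functorially finite. Assume that
\begin{center}
{\rm(a)} $K^2=0$ and $K\in\cW$, \qquad or\qquad {\rm(b)} $K=CeC$ for an idempotent $e$.
\end{center}
Then $\cW^\sharp:=\{L\in\module C\mid L/LK\in\cW\}$ is a functorially finite torsion class, and $[\cW^\sharp,\module C]$ is equivalent to $[\cW,\module B]$.

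In case {\rm(a)} the equivalence is linear. Moreover, in that case, if $X$ is a two-term complex over $C$ such that $\overline X$ is presilting with $\cD(\overline X)=\cW$, then $X$ is presilting with $\cD(X)=\cW^\sharp$.
\end{lemma}

\begin{proof}
Call a two-term complex $X$ over $C$ \emph{admissible} if $K\in\cD(X)$ and $\cW\subseteq\cD(\overline X)$. Since $LK\in\Fac K$ for every $C$-module $L$, an admissible $X$ satisfies
\begin{equation}\label{adm}
\cD(X)=\{L\mid L/LK\in\cD(\overline X)\}.
\end{equation}
It follows that $E(X,Y)=0$ if and only if $E(\overline X,\overline Y)=0$, for any two-term $Y$.

Each object of $\K([\cW,\module B])$ is $\overline{X_0}$ for some two-term complex $X_0$ over $C$. In case (a), every such $X_0$ is admissible. In case (b), take a triangle $Z\to X\to X_0\to Z[1]$ whose last map is a left $\add(eC[1])$-approximation. Then $\overline X\cong\overline{X_0}$ and $eC\in\cD(X)$. As $K\in\Fac eC$, the complex $X$ is admissible.

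If $X$ is admissible and $\overline X$ is presilting with $\cD(\overline X)=\cW$, then $X$ is presilting and $\cD(X)=\cW^\sharp$ by \eqref{adm}. Such an $X$ exists, so $\cW^\sharp$ is functorially finite by Lemma \ref{Bongartz}, applied to the interval $\tors C$. Since $\cW^\sharp$ contains $K$ and $\cW$, \eqref{adm} shows that $\K([\cW^\sharp,\module C])$ consists exactly of the admissible complexes. Now apply Proposition \ref{transfer} to the families $X$ and $\overline X$. In case (a), $X\mapsto\overline X$ induces an isomorphism of Grothendieck groups.
\end{proof}

\subsection{Making the minimum faithful}
We shall use the following observation twice. Let $H$ and $V$ be $B$-modules. Suppose that $K^2=0$ and $K\cong DH\otimes_kV$ as $B$-bimodules. For every complex $X$ of projective $C$-modules, we then have
\begin{equation}\label{XK}
XK\cong\overline X\otimes_BK\cong D\Hom_B(\overline X,H)\otimes_kV .
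\end{equation}

\begin{proposition}\label{faithful}
Let $\cW\in\tors B$ be functorially finite and sincere. Then $[\cW,\module B]$ is linearly equivalent to some $[\cW',\module B']$ with $\cW'$ functorially finite and faithful.
\end{proposition}

\begin{proof}
Choose a presilting complex $W=(W^{-1}\xrightarrow{d}W^0)$ with $\cD(W)=\cW$. Put $N:=\Ker d$ and $H:=\coker d\in\cW$. We argue by induction on $\dim_kN$. If $N=0$, then $\cW$ is faithful. Assume $N\neq0$. As $\cW$ is sincere, every simple module embeds in a module of $\cW$. So there is a nonzero map $f\colon N\to V$ with $V\in\cW$.

Let $G$ be the pushout of $f$ and the inclusion $N\to W^{-1}$. We obtain an exact sequence
\[
0\to V\to G\xrightarrow{\partial}W^0\to H\to0
\]
and a map $\iota\colon W^{-1}\to G$ with $\partial\iota=d$ and $\iota|_N=f$. Add to $G$ a vector space complement of $\Image d$ in $W^0$. This gives a vector space $\widehat G\supseteq G$ and a linear surjection $\widehat\partial\colon\widehat G\to W^0$ which extends $\partial$ and has kernel $V$. Writing linear endomorphisms on the right, define the algebra
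\[
C:=\bigl\{(b,\gamma)\in B\times\End_k(\widehat G)\ \big|\ x\gamma=xb\text{ for }x\in G,\quad \widehat\partial(y\gamma)=\widehat\partial(y)b\text{ for }y\in\widehat G\bigr\}.
\]
The projection $C\to B$ is surjective: define $\gamma$ on a basis of the complement of $G$ by choosing preimages under $\widehat\partial$. Its kernel $K$ consists of the linear maps $\widehat G/G\cong H\to V$. Hence $K^2=0$ and $K\cong DH\otimes_kV$ as bimodules. In particular, $K\in\add V\subseteq\cW$.

Let $X$ be a two-term complex over $C$ with $\overline X=W$. By Lemma \ref{lift}(a), $X$ is presilting, $\cD(X)=\cW^\sharp$, and $[\cW^\sharp,\module C]$ is linearly equivalent to $[\cW,\module B]$. The class $\cW^\sharp\supseteq\cW$ is sincere. So it suffices to show that $\dim_k\Ker d_X<\dim_kN$.

Since $\Hom_B(d,H)$ is surjective, \eqref{XK} shows that $d_X$ is injective on $X^{-1}K$. Thus reduction modulo $K$ embeds $\Ker d_X$ into $N$. We prove that its image lies in $\Ker f$.

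The space $\widehat G$ is a $C$-module and $\widehat\partial$ is $C$-linear. So the projection $X^0\to W^0$ lifts to a $C$-linear map $\alpha\colon X^0\to\widehat G$. The image of $\alpha d_X$ lies in $\widehat\partial^{-1}(\Image d)=G$, which is a $B$-module. Hence $\alpha d_X$ induces a map $\beta\colon W^{-1}\to G$ with $\partial\beta=d$. The difference $\beta-\iota$ takes values in $V\in\cD(W)$, and therefore factors through $d$. This gives $\beta|_N=\iota|_N=f$. For $x\in\Ker d_X$ we conclude that $f(\overline x)=\beta(\overline x)=\alpha d_X(x)=0$. As $f\neq0$, the induction is complete.
\end{proof}

\begin{proposition}\label{smallest}
Let $W$ be a tilting $B$-module, and put $C:=B\ltimes(DW\otimes_kW)$. Then $[\Fac W,\module B]$ is linearly equivalent to $\fators C$, and $C$ has finitistic dimension at most one.
\end{proposition}

\begin{proof}
Put $\cW:=\Fac W$ and $K:=DW\otimes_kW$. Both $K$ and $DK$ are direct sums of copies of $W$ as right modules. In particular, Lemma \ref{lift}(a) applies. The exact sequence $0\to DB\to DC\to DK\to0$ shows that $\cW^\sharp$ is faithful, and that every faithful torsion class contains $W$. Each $L\in\cW^\sharp$ is an extension of $L/LK\in\cW$ by $LK\in\cW$. So $\cW^\sharp$ is the smallest faithful torsion class, which proves the first assertion.

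If the finitistic dimension exceeds one, then some module has a minimal projective resolution $X=(X^{-2}\to X^{-1}\to X^0)$ with $X^{-2}\neq0$. The torsion class $\cD(X^{-2}\to X^{-1})$ is faithful by Lemma \ref{D}(2), so it contains $DB\in\cW^\sharp$. This means that $H^{-2}(\overline X)=0$. The exact sequence $0\to XK\to X\to\overline X\to0$ now gives $H^{-2}(XK)=H^{-1}(XK)=0$. By \eqref{XK}, $\Hom(\overline X,W[i])=0$ for $i=1,2$.

There is an exact sequence $0\to B\to W_0\to W_1\to0$ with $W_0,W_1\in\add W$. Hence $\Hom(\overline X,B[2])=0$, and so $\overline X{}^{-2}\to\overline X{}^{-1}$ is a split monomorphism. This contradicts the minimality of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $B$ and $\cW$ as in Lemma \ref{top}. If $\II$ is pointed, then $\cW$ is sincere. Propositions \ref{faithful} and \ref{smallest} then give a linear equivalence, and the number of simple modules remains $n$.

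In general, let $B_1:=\left(\begin{smallmatrix}k&B\\0&B\end{smallmatrix}\right)$ and $e:=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, so that $B_1/B_1eB_1=B$. By Lemma \ref{lift}(b), $\II$ is equivalent to $[\cW^\sharp,\module B_1]$. The class $\cW^\sharp$ contains the sincere module $eB_1$. So the same two propositions apply, with $n+1$ simple modules.

Finally, suppose that an indecomposable projective $P\in\cT$ satisfies $\Hom_A(P,\cU)=0$. Then $T\oplus P$ and $U\oplus P[1]$ are presilting, so $P\in\add T$ and $P[1]\in\add U$. Under a linear equivalence with $\fators C$, both $\lambda(g^P)$ and $-\lambda(g^P)$ would be classes of nonzero $C$-modules of projective dimension at most one. This is impossible, since the $k$-dimension of such a module is a linear function of its class.
\end{proof}

\section{The whole lattice and the limits of the correspondence}\label{last}

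\subsection{The whole lattice}
A proper torsion class has a simple module in its torsion-free class. Hence the maximal proper torsion classes are exactly the $n$ classes $^\perp S(i)$.

\begin{corollary}\label{whole}
For every algebra $A$ with $n\geq1$ simple modules, there is an algebra $C$ with $n+1$ simple modules and finitistic dimension at most one such that $\tors A\cong\fators C$ and $\stau A\cong\tilt C$. No algebra $C$ with at most $n$ simple modules satisfies $\tors A\cong\fators C$.
\end{corollary}

\begin{proof}
At least one simple $C$-module $S$ is a factor of $DC$, and then $^\perp S$ is not faithful. So $\fators C$ has fewer coatoms than $C$ has simple modules, whereas $\tors A$ has $n$ coatoms. This proves the second assertion, and the first follows from Theorem \ref{general}.
\end{proof}

\begin{theorem}\label{Gor}
For every algebra $A$ with $n$ simple modules, $\tors A$ is equivalent to $\fators C$ for a $1$-Iwanaga--Gorenstein algebra $C$ with $2n$ simple modules.
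\end{theorem}

\begin{proof}
Let $\Gamma:=A\ltimes DA$ and $t(a,\phi):=\phi(1)$. The form $t(xy)$ on $\Gamma$ is symmetric and nondegenerate, and the subalgebra $A$ is its own orthogonal. With a central variable $u$, put
\[
C:=\begin{pmatrix}\Gamma[u]&\Gamma[u]\\u\Gamma[u]&A+u\Gamma[u]\end{pmatrix}\Big/\begin{pmatrix}u^2\Gamma[u]&u\Gamma[u]\\u^2\Gamma[u]&u\Gamma[u]\end{pmatrix}
=\begin{pmatrix}\Gamma\oplus u\Gamma&\Gamma\\u\Gamma&A\end{pmatrix}.
\]
Let $e$ and $f$ be the first and second diagonal matrix units. Then $C$ has $2n$ simple modules. Since $fCeCf=0$, we have $C/CeC=A$.

Define a pairing $eC\times Ce\to k$ by applying $t$ to the coefficient of $u$ in the product. It is perfect, so $eC\cong D(Ce)$. Left multiplication by $1\in eCf$ embeds $fC$ into $eC$ with image $(u\Gamma,A)$. Right multiplication by $u\in fCe$ embeds $Cf$ into $Ce$ with image the column $(u\Gamma,uA)$. These two images are each other's orthogonals, because $A$ is its own orthogonal in $\Gamma$. We obtain an exact sequence
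\[
0\to fC\to eC\to D(Cf)\to0
\]
whose middle term is projective and injective. Hence $C$ has injective dimension at most one and $DC$ has projective dimension at most one. Moreover $\Fac DC=\Fac eC$, so $\fators C=[\Fac eC,\module C]$. Now apply Lemma \ref{lift}(b) with $\cW=0$.
\end{proof}

\subsection{Counterexamples}
We first note that the sign components of arbitrary algebras are as complicated as whole lattices of torsion classes.

\begin{lemma}\label{T2}
Let $R$ be an algebra and $A:=\left(\begin{smallmatrix}R&R\\0&R\end{smallmatrix}\right)$. Choose $\epsilon$ so that $e^+=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $\tors_\epsilon A$ is equivalent to $\tors R$.
\end{lemma}

\begin{proof}
A morphism in $\proj R$ defines both an object of $\K^2_\epsilon(A)$ and a two-term complex over $R$, and all of these arise in this way. By \eqref{E}, the spaces $E$ agree. Apply Proposition \ref{transfer}.
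\end{proof}

\begin{theorem}\label{sharp}
Let $k$ be algebraically closed.
\begin{enumerate}
\item For $A$ and $\epsilon$ as in Example \ref{A3}, no hereditary algebra $C$ satisfies $\tors_\epsilon A\cong\fators C$.
\item Let $R$ be given by an arrow $1\to2$ and a loop $x$ at $2$ with $x^2=0$. For $A$ and $\epsilon$ as in Lemma \ref{T2}, no algebra $C$ of finite global dimension satisfies $\tors_\epsilon A\cong\fators C$.
\item Let $\Gamma:=k\langle x,y\rangle/(x^2,xy,y^3,y^2x)$ and $\Gamma_0:=k+kx\subseteq\Gamma$. For $A:=\left(\begin{smallmatrix}\Gamma_0&\Gamma\\0&\Gamma\end{smallmatrix}\right)$ and $\epsilon=(1,-1)$, the interval $\tors_\epsilon A$ is not linearly equivalent to $\fators C$ for any $1$-Iwanaga--Gorenstein algebra $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Such a $C$ has finitely many tilting modules, so it is a product of path algebras of Dynkin quivers. All its torsion classes are functorially finite, so it has exactly three basic tilting modules. But for a connected Dynkin quiver this number is $1$, $2$ or at least $5$ \cite{ONFR}, and $3$ is not a product of such numbers.

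(2) The algebra $R$ is a string algebra without bands, so $\tors R$ is finite. Put $N:=P(1)/\soc P(1)$. We have
\[
\Hom_R(S(1),N)=\Hom_R(N,P(1))=\Hom_R(P(1),S(2))=0.
\]
Hence $0$, the torsion classes generated by $S(1)$, by $N$ and by $P(1)$, and $\module R$ form a chain of five elements.

Suppose that $\fators C\cong\tors R$. Then $\fators C$ has two coatoms $^\perp S(i)$ and $^\perp S(j)$, and their intersection is its minimum. This intersection is $\Fac eC$, where $e=1-e_i-e_j$. By Lemma \ref{lift}(b), $\tors R\cong\tors C'$ for $C':=C/CeC$.

If $C$ has finite global dimension, then its quiver has no loops \cite{Ig}, and neither has the quiver of $C'$. The latter has no parallel arrows either, since the Kronecker algebra has infinitely many torsion classes. So $C'$ is a Nakayama algebra whose quiver is a subquiver of the oriented $2$-cycle.

Consider a torsion class of $C'$ which contains exactly one simple module $S$. Its indecomposable modules have top $S$. If one of them is not simple, then the class contains the uniserial module of length two with top $S$. It then contains all uniserial modules with top $S$, as they are filtered by that module and $S$. So there are at most two such classes, and a chain in $\tors C'$ has at most four elements. This is a contradiction.

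(3) The algebra $\Gamma$ has basis $1,x,y,yx,y^2$, and it needs four generators as a left $\Gamma_0$-module. Put $p:=g^{P(1)}$ and $q:=-g^{P(2)}$. By Lemma \ref{orthant}, the maximum of $\tors_\epsilon A$ has $g$-vectors $p$ and $4p+q$. The minimum has silting complex $(P(2)\xrightarrow{1}P(1))\oplus P(2)[1]$, with $g$-vectors $p+q$ and $q$.

Let $X$ be the complex $P(2)\to P(1)^2$ with components $1$ and $y$. By \eqref{E},
\[
E(X,X)\cong\Gamma/(L+yL),\qquad\text{where }L=\Gamma_0+\Gamma_0y=k+kx+ky .
\]
This vanishes. By Lemma \ref{Bongartz}, $X$ is a summand of a silting complex in $\K(\tors_\epsilon A)$. Its $g$-vector is $z:=2p+q$.

Suppose that a linear equivalence with $\fators C$ exists, and use it to identify the Grothendieck groups. Then $p,4p+q$ are the classes of the indecomposable projective $C$-modules. As $DC$ is tilting, $p+q,q$ are the classes of the indecomposable injective ones. The Euler form of $C$ satisfies $\langle v,w\rangle=\langle w,\nu v\rangle$, where $\nu$ is the linear map induced by the Nakayama functor. Also $\langle p,p\rangle>0$ and $\langle z,z\rangle>0$, since $p$ and $z$ are classes of nonzero rigid modules of projective dimension at most one. There are two possibilities for $\nu$.

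If $\nu p=p+q$ and $\nu(4p+q)=q$, then $\nu z=-z$. Hence $\langle z,z\rangle=0$, a contradiction.

If $\nu p=q$ and $\nu(4p+q)=p+q$, then $\nu q=p-3q$. Put $m:=\langle p,p\rangle$. We obtain successively
\[
\langle p,q\rangle=m,\qquad\langle q,q\rangle=m,\qquad\langle q,p\rangle=\langle p,p-3q\rangle=-2m,\qquad\langle q,q\rangle=\langle q,p-3q\rangle=-5m .
\]
Hence $m=0$, again a contradiction.
\end{proof}

\end{document}
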